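# A short proof of the Green's function asymptotics near the edge of a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kha, Kuchment and Raich found the asymptotics of the Green's function of a periodic elliptic operator at energies inside a spectral gap, close to its edge. We give a short proof. Beyond textbook Floquet theory, perturbation theory and elliptic regularity, it uses only integration by parts, Taylor's formula and one explicit integral. It improves the remainder from $O(|x-y|^{-d/2+\varepsilon})$ to $O(|x-y|^{-(d+1)/2})$. A separate final section uses the same argument to remove the symmetry hypothesis.

## 1. Setting and result

Let $d\ge2$ and $L=D\cdot A(x)D+V(x)$, where $D=-i\nabla$. The coefficients are real, smooth and $\mathbb Z^d$-periodic, and $A$ is symmetric and positive definite. Dot products are bilinear, and inner products are linear in the first argument. For $k\in\mathbb C^d$, let
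$$L(k)=(D+k)\cdot A(D+k)+V$$
act in $L^2(\mathbb T)$ with domain $H^2(\mathbb T)$, where $\mathbb T=\mathbb R^d/\mathbb Z^d$. For real $k$ its eigenvalues are $\lambda_1(k)\le\lambda_2(k)\le\cdots$. The hypotheses of [KKR] are that, for some $j$ and $k_0$:

- **A1.** $\min\lambda_j=\lambda_j(k_0)=0$.
- **A2.** $\inf\{|\lambda_i(k)|:k\in\mathbb R^d,\ i\ne j\}>0$.
- **A3.** $k_0$ is the only minimum point of $\lambda_j$ modulo $2\pi\mathbb Z^d$.
- **A4.** $\operatorname{Hess}\lambda_j(k_0)$ is positive definite.
- **A5.** $k_0\in\{0,\pi\}^d$.

Small negative $\lambda$ then lie outside $\sigma(L)$. We write $G_\lambda$ for the Schwartz kernel of $(L-\lambda)^{-1}$.

### Standard facts

We quote three textbook facts, and no result of [KKR].

**(F) Floquet decomposition** ([Ku]; [RS, §XIII.16]). For compactly supported $f\in L^2(\mathbb R^d)$, define $\hat f(k)\in L^2(\mathbb T)$ by $\hat f(k)(u)=\sum_{n\in\mathbb Z^d}f(u+n)e^{-ik\cdot(u+n)}$. With $\mathcal O=k_0+[-\pi,\pi]^d$ and $\lambda\notin\sigma(L)$,
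$$\big((L-\lambda)^{-1}f_1,f_2\big)=(2\pi)^{-d}\int_{\mathcal O}\big((L(k)-\lambda)^{-1}\hat f_1(k),\hat f_2(k)\big)\,dk .$$

**(P) Perturbation of a simple eigenvalue** ([Ka, Ch. VII]). By A1 and A2, $0$ is a simple eigenvalue of $L(k_0)$. Hence $\lambda_j$ extends to a holomorphic function $\mu$ on a complex ball $U$ about $k_0$, with eigenfunctions $L(k)\phi_k=\mu(k)\phi_k$. There is $\epsilon_0>0$ such that, for $|\lambda|<\epsilon_0$ and $k\in U$ with $\mu(k)\neq\lambda$, the operator $L(k)-\lambda$ is invertible and
$$(L(k)-\lambda)^{-1}=\frac{P(k)}{\mu(k)-\lambda}+S(k),\qquad P(k)=\frac{(\,\cdot\,,\phi_{\bar k})}{(\phi_k,\phi_{\bar k})}\,\phi_k .$$
Both $P$ and $S$ are holomorphic on all of $U$. They are the integrals of $(2\pi i)^{-1}(L(k)-\nu)^{-1}$ over $|\nu|=\epsilon_0$ against $-d\nu$ and $d\nu/(\nu-\lambda)$, respectively. The formula for the rank-one projection $P(k)$ follows from $P(k)^*=P(\bar k)$.

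**(E) Interior regularity** ([Fo, Ch. 6]). Distributional solutions of a homogeneous elliptic equation with smooth coefficients are smooth. If $(L-\lambda)\psi=0$ in the open unit ball $\mathcal B_x$ about $x$, then $|\psi(x)|\le C\|\psi\|_{L^2(\mathcal B_x)}$. The constant is independent of $x$, because the coefficients and their derivatives are bounded.

### The decay rate

Complex conjugation gives $\lambda_j(-k)=\lambda_j(k)$. Since $2k_0\in2\pi\mathbb Z^d$, the real function $\xi\mapsto\lambda_j(k_0+\xi)$ is even. Therefore
$$E(\beta):=\mu(k_0+i\beta)$$
is real for small $\beta\in\mathbb R^d$.

By A4, we can fix $\rho\in(0,\pi)$ and $c_0>0$ such that $\operatorname{Re}\operatorname{Hess}\mu\ge2c_0I$ on
$$U_0=\{k_0+\xi+i\beta:\ \xi,\beta\in\mathbb R^d,\ |\xi|,|\beta|\le\rho\}\subset U .$$
In particular $\operatorname{Hess}E\le-2c_0I$. Since $\nabla\mu(k_0+i\beta)=-i\nabla E(\beta)$ is purely imaginary, Taylor's formula gives, for $|\xi|,|\beta|\le\rho$,
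$$E(\beta)\le-c_0|\beta|^2,\qquad \operatorname{Re}\mu(k_0+\xi+i\beta)\ge E(\beta)+c_0|\xi|^2. \tag{1}$$

For $-c_0\rho^2<\lambda<0$, the set
$$\Omega=\{\beta:|\beta|<\rho,\ E(\beta)>\lambda\}$$
is a strictly convex neighbourhood of $0$, contained in the ball of radius $\sqrt{|\lambda|/c_0}$. For a unit vector $s$, let $\beta_s$ maximize $s\cdot\beta$ on $\overline\Omega$. Equivalently,
$$E(\beta_s)=\lambda,\qquad \nabla E(\beta_s)=-v_s s,\qquad v_s=|\nabla E(\beta_s)| . \tag{2}$$
Concavity gives $0=E(0)\le\lambda+v_s\,s\cdot\beta_s$. Thus $v_s\ge|\lambda|/\rho$ for all $s$.

For a symmetric matrix $B$, let $\det_{s^\perp}B$ be the determinant of the form $\eta\cdot B\eta$ on $s^\perp\subset\mathbb R^d$, computed in an orthonormal basis.

**Theorem 1.** *Assume A1–A5, and let $\lambda<0$ be sufficiently close to $0$. Put $R=|x-y|$, $s=(x-y)/R$ and $\zeta=k_0+i\beta_s$. As $R\to\infty$,*
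$$G_\lambda(x,y)=e^{(ik_0-\beta_s)\cdot(x-y)}\left[\frac{|\nabla E(\beta_s)|^{(d-3)/2}}{(2\pi R)^{(d-1)/2}\,\det_{s^\perp}(-\operatorname{Hess}E(\beta_s))^{1/2}}\;\frac{\phi_\zeta(x)\overline{\phi_{\bar\zeta}(y)}}{(\phi_\zeta,\phi_{\bar\zeta})}+O\big(R^{-(d+1)/2}\big)\right].$$
*The implied constant depends only on $L$ and $\lambda$, not on $x$, $y$ or $s$.*

For $d\ne3$ the remainder cannot be improved, even for $L=-\Delta$. There the Bessel function formula has relative correction $(d-1)(d-3)/(8\sqrt{|\lambda|}R)$. The proof does not use semiboundedness, so it covers upper band edges on replacing $L$ by $-L$.

### Earlier work and what is new

Below the spectrum, such asymptotics are due to Babillot [Bab] and Murata–Tsuchida [MT]. For lattice analogues see [NS, Wo, Bal, LS]. At an internal edge itself they are due to Kuchment–Raich [KR].

Inside a gap, Theorem 1 with remainder $O(R^{-d/2+\varepsilon})$ is the main theorem of Kha–Kuchment–Raich [KKR, Theorem 2.11]. Statements and numbering refer to the arXiv version. Kha [Kh] extended it to abelian coverings, relying on results of [KKR]. I know of no other proof for internal gaps.

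Like the earlier proofs, ours shifts the Floquet integral into the complex domain. It replaces their four technical components as follows.

| In [KKR] | Here |
|---|---|
| A parameter-dependent pseudodifferential calculus for pointwise bounds (§§7–8) | $G_\lambda(x,y)$ is exactly an $L^2$ matrix element (Lemma 1) |
| Joint regularity of Bloch functions (§9.4) | Not needed, since the integrand is scalar and holomorphic |
| A limiting argument to reach a contour through the singularity (Lemma 5.3) | The contour stops $1/R$ short of $\zeta$ |
| Uniform Weierstrass preparation, cutoffs and successive truncations (§6) | $d$ integrations by parts and Taylor's formula (Lemma 3) |

The individual devices are classical. Lemma 1 is Bergman's reproducing-kernel argument. Staying at distance $1/R$ from a singularity is standard in singularity analysis [FO]. The parabolic scaling in Lemma 3 is familiar from renewal theory [Bab, Bal]. What is new is the resulting proof, the sharper remainder in a gap, and Theorem 2 in Section 5.

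## 2. Reduction to a scalar integral

By A1–A3, $L(k_0+\xi):H^2\to L^2$ is invertible for $\xi$ in the compact set $\{\xi\in[-\pi,\pi]^d:|\xi|\ge\rho\}$. Invertibility is an open condition, and $\overline\Omega$ shrinks to $\{0\}$ as $\lambda\to0$. So for all sufficiently small $\lambda<0$, the operator $L(k)-\lambda$ is invertible on a neighbourhood of
$$Z=\{k_0+\xi+i\beta:\ \xi\in[-\pi,\pi]^d,\ |\xi|\ge\rho,\ \beta\in\overline\Omega\}.$$
Fix such a $\lambda$, with $|\lambda|<\min(\epsilon_0,c_0\rho^2)$. All constants below are independent of $x$ and $y$.

**Lemma 1.** *There are functions $f_x\in L^2(\mathcal B_x)$, extended by zero, with $\|f_x\|\le C$, such that*
$$(\psi,f_x)=\psi(x)\quad\text{for every solution }\psi\in L^2(\mathcal B_x)\text{ of }(L-\lambda)\psi=0. \tag{3}$$
*For $|x-y|>2$ we have $G_\lambda(x,y)=((L-\lambda)^{-1}f_y,f_x)$.*

*Proof.* The solutions form a closed subspace of $L^2(\mathcal B_x)$. So the first assertion follows from (E) and the Riesz representation theorem.

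Since the resolvent is self-adjoint, off the diagonal we have $(L_x-\lambda)G_\lambda=0$ and $(L_y-\lambda)\overline{G_\lambda}=0$. Adding the first equation to the conjugate of the second gives an elliptic equation in $(x,y)$, so $G_\lambda$ is smooth there. Applying (3) in each variable gives
$$\iint G_\lambda(u,u')f_y(u')\overline{f_x(u)}\,du'\,du=\int G_\lambda(u,y)\overline{f_x(u)}\,du=G_\lambda(x,y).\qquad\square$$

Define
$$F_x(k)=e^{ik\cdot x}\hat f_x(k),\qquad a(k)=\big((L(k)-\lambda)^{-1}F_y(k),F_x(\bar k)\big),\qquad h(k)=e^{ik\cdot(x-y)}a(k).$$
By Lemma 1 and (F), for $|x-y|>2$,
$$G_\lambda(x,y)=(2\pi)^{-d}\int_{\mathcal O}h(k)\,dk. \tag{4}$$

**Lemma 2.**

1. *The function $h$ is holomorphic and $2\pi\mathbb Z^d$-periodic on $\mathbb R^d+i\Omega$.*
2. *On $U$ we have $a=b/q$, where $q=\mu-\lambda$ and $b$ is holomorphic. The derivatives of any fixed order of $a$ on $Z$, and of $b$ on $U_0$, are bounded uniformly in $x,y$.*
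3. *If $\zeta\in U$ and $\mu(\zeta)=\lambda$, then $b(\zeta)=\phi_\zeta(x)\overline{\phi_{\bar\zeta}(y)}/(\phi_\zeta,\phi_{\bar\zeta})$.*

*Proof.* The sum
$$F_x(k)(u)=\sum_n f_x(u+n)e^{-ik\cdot(u+n-x)}$$
has at most $2^d$ nonzero terms, each with $|u+n-x|<1$. So $F_x$ is entire and $\|F_x(k)\|\le Ce^{|k|}$.

*Part 1.* Let $k=k_0+\xi+i\beta\in\mathcal O+i\Omega$. If $|\xi|\le\rho$, then $L(k)-\lambda$ is invertible by (1) and (P). Otherwise it is invertible because $k\in Z$. Now
$$h(k)=\big((L(k)-\lambda)^{-1}\hat f_y(k),\hat f_x(\bar k)\big).$$
Replacing $k$ by $k+2\pi n$ multiplies both transforms by $e^{-2\pi in\cdot u}$ and conjugates $L(k)$ by the same unitary multiplier. This gives periodicity, and holomorphy on the whole tube.

*Part 2.* By (P), we may take $b(k)=\big((P(k)+q(k)S(k))F_y(k),F_x(\bar k)\big)$. The bounds follow from the bound on $F_x$ and Cauchy's estimates.

*Part 3.* The function $u\mapsto e^{i\zeta\cdot(u-x)}\phi_\zeta(u)$ solves $(L-\lambda)\psi=0$. Unfolding the sum and using (3), we get
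$$(\phi_\zeta,F_x(\bar\zeta))=\int_{\mathbb R^d}e^{i\zeta\cdot(u-x)}\phi_\zeta(u)\overline{f_x(u)}\,du=\phi_\zeta(x).$$
Since $\mu(\bar\zeta)=\overline{\mu(\zeta)}=\lambda$, we also have $(\phi_{\bar\zeta},F_y(\zeta))=\phi_{\bar\zeta}(y)$. Insert both identities into $b(\zeta)=(P(\zeta)F_y(\zeta),F_x(\bar\zeta))$. $\square$

## 3. The local integral

Given a unit vector $s$ and $R\ge1$, put $\partial_s=s\cdot\nabla$. For $\xi\in\mathbb R^d$, write
$$\xi=ts+\eta\quad(\eta\perp s),\qquad z=t-i/R .$$
Thus $\xi-is/R=zs+\eta$ and $|e^{iRz}|=e$.

**Lemma 3.** *Let $b,q$ be holomorphic near $\{\zeta+\xi-i\tau s:|\xi|\le\rho,\ 0\le\tau\le1/R\}$, with derivatives of orders $0,\dots,d+2$ bounded by $M$ on this set. Put $B=\operatorname{Hess}q(\zeta)$. Suppose that*
$$q(\zeta)=0,\qquad\nabla q(\zeta)=ivs\ \text{ with }v\ge1/M,\qquad\operatorname{Re}B\ge I/M,$$
*and that $|q(\zeta+\xi-is/R)|\ge|\xi|^2/M$ for $|\xi|\le\rho$. Then, for $R\ge R_0$,*
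$$\Big(\frac{i}{2\pi R}\Big)^d\int_{|\xi|\le\rho}e^{iRz}\,\partial_s^d\Big(\frac bq\Big)(\zeta+zs+\eta)\,d\xi=\frac{v^{(d-3)/2}\,b(\zeta)}{(2\pi R)^{(d-1)/2}(\det_{s^\perp}B)^{1/2}}+O\big(R^{-(d+1)/2}\big).$$
*Here $R_0$ and the implied constant depend only on $d,\rho,M$. The square root is the continuous branch on $\{\operatorname{Re}B>0\}$ that is positive for real $B$.*

*Proof.* We compare $q$ with the symbol $q_0$ of a heat operator, and measure errors by a weight $w$:
$$Q=\tfrac12\eta\cdot B\eta,\qquad q_0=ivz+Q,\qquad w=|z|+|\eta|^2 .$$
Integrating first in $\eta$ and using $d\ge2$, we find
$$R^{-d}\int_{\mathbb R^d}w^{-d}\,d\xi=CR^{-d}\int_{\mathbb R}|t-i/R|^{-(d+1)/2}\,dt=C'R^{-(d+1)/2}. \tag{5}$$
So any term $O(w^{-d})$ in the integrand may be discarded.

**Step 1: lower bounds.** We have $\operatorname{Re}q_0\ge|\eta|^2/(2M)$ and $v|z|\le|q_0|+C|\eta|^2$. Hence $|q_0|\ge cw$ for all $\xi\in\mathbb R^d$.

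For $|\xi|\le\rho$, Taylor's formula, the hypothesis on $|q|$, and $|z|\ge1/R$ give
$$v|z|\le|q|+C(|\xi|^2+R^{-2})\le C'|q|+C|z|/R .$$
For large $R$ the last term is absorbed into the left side. Since also $|\eta|^2\le M|q|$, we get $|q|\ge cw$.

**Step 2: expansion for $|\xi|\le\rho$.** Put $g=(-1)^d\,d!\,b\,(\partial_sq)^d$. By the product and chain rules, $\partial_s^d(b/q)$ equals $gq^{-d-1}$ plus bounded multiples of $q^{-1},\dots,q^{-d}$. Since $w$ is bounded on the ball,
$$\partial_s^d(b/q)=g\,q^{-d-1}+O(w^{-d}).$$

Now use Taylor's formula at $\zeta$, with $|z|\le w$ and $|\eta|\le w^{1/2}$:
$$g=g(\zeta)+g_1+O(w),\qquad q=q_0+q_1+O(w^2),$$
where
$$g_1=\eta\cdot\nabla g(\zeta)=O(w^{1/2}),\qquad q_1=z\,s\cdot B\eta+\tfrac16(\eta\cdot\nabla)^3q(\zeta)=O(w^{3/2}).$$
By Step 1,
$$\frac{q_0}{q}=1-\frac{q-q_0}{q_0}+\frac{(q-q_0)^2}{q_0\,q}=1-\frac{q_1}{q_0}+O(w),\qquad \frac{q_1}{q_0}=O(w^{1/2}).$$
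Raising this to the power $d+1$ and multiplying by $gq_0^{-d-1}$, we obtain
$$\partial_s^d\Big(\frac bq\Big)=\frac{g(\zeta)}{q_0^{d+1}}+\frac{g_1-(d+1)g(\zeta)q_1/q_0}{q_0^{d+1}}+O(w^{-d}).$$

The middle term is odd in $\eta$, so its integral against $e^{iRz}$ over the ball is zero. The first term is $O(w^{-d})$ outside the ball, where $w\ge c$. By (5), we may therefore integrate it over all of $\mathbb R^d$.

**Step 3: the explicit integral.** We have $g(\zeta)=(-iv)^d\,d!\,b(\zeta)$. As a function of $z$, $q_0$ vanishes only at $iQ/v$, which lies above the line $\operatorname{Im}z=-1/R$. Closing the contour upwards gives
$$\int_{\mathbb R}\frac{e^{iRz}}{q_0^{d+1}}\,dt=\frac{2\pi R^d}{d!\,v^{d+1}}\,e^{-RQ/v}.$$
Hence
$$\Big(\frac{i}{2\pi R}\Big)^d\int_{\mathbb R^d}\frac{g(\zeta)e^{iRz}}{q_0^{d+1}}\,d\xi=\frac{b(\zeta)}{(2\pi)^{d-1}v}\int_{s^\perp}e^{-R\,\eta\cdot B\eta/(2v)}\,d\eta .$$
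The Gaussian integral equals $(2\pi v/R)^{(d-1)/2}(\det_{s^\perp}B)^{-1/2}$, which gives the stated main term. $\square$

## 4. Proof of Theorem 1

Let $R,s,\zeta$ be as in the theorem, and put $\beta=\beta_s-s/R$. By (2),
$$E(\beta)=\lambda+v_s/R+O(R^{-2}).$$
Since $v_s\ge|\lambda|/\rho$, we have $\beta\in\Omega$ for large $R$, uniformly in $s$.

Derivatives of periodic functions integrate to zero over $\mathcal O$. By Lemma 2(1), this has two consequences. First, the integral of $h$ over $\mathcal O+i\beta'$ does not depend on $\beta'\in\Omega$. Second, the integral of
$$(\partial_s-iR)^dh=e^{ik\cdot(x-y)}\partial_s^da$$
is $(-iR)^d$ times the integral of $h$. Taking $\beta'=\beta$, we can rewrite (4) as
$$G_\lambda(x,y)=e^{i\zeta\cdot(x-y)}\Big(\frac i{2\pi R}\Big)^d\int_{[-\pi,\pi]^d}e^{iRz}\,\partial_s^da(\zeta+\xi-is/R)\,d\xi .$$

For $|\xi|\ge\rho$ the integrand is bounded, by Lemma 2(2). This region contributes $e^{i\zeta\cdot(x-y)}O(R^{-d})$, which is within the claimed error.

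For $|\xi|\le\rho$ we have $a=b/q$, and Lemma 3 applies with $M$ independent of $x,y$:

- The derivatives of $b$ are bounded by Lemma 2(2), and $q=\mu-\lambda$ is a fixed function.
- By (2), $q(\zeta)=0$ and $\nabla q(\zeta)=iv_ss$, with $v_s\ge|\lambda|/\rho$.
- $B=-\operatorname{Hess}E(\beta_s)\ge2c_0I$.
- By (1), $\operatorname{Re}q(k_0+\xi+i\beta)\ge c_0|\xi|^2$, because $\beta\in\Omega$.

Inserting the value of $b(\zeta)$ from Lemma 2(3) proves the theorem. $\blacksquare$

## 5. Removing the symmetry hypothesis

This section is not needed for Theorem 1. In [KKR, §10] the authors expect that evenness of the band function is unnecessary, but leave this open. We confirm it by allowing the real part of $\zeta$ to move.

**Theorem 2.** *Let $L=(D+\alpha)\cdot A(D+\alpha)+V$, with $A,V$ as before and $\alpha$ a real smooth periodic vector field. Assume A2. Suppose that $\lambda_j\ge0$ vanishes exactly at $k_1,\dots,k_N$ modulo $2\pi\mathbb Z^d$, with positive definite Hessians $H_1,\dots,H_N$. Let $\mu$ and $\phi_k$ be given by (P) near each $k_l$.*

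*For sufficiently small $\lambda<0$ and every unit vector $s$, the system*
$$\mu(\zeta)=\lambda,\qquad\nabla\mu(\zeta)=ivs$$
*has locally unique solutions $(\zeta_l,v_l)\in\mathbb C^d\times\mathbb C$ with*
$$v_l=\Big(\frac{2|\lambda|}{s\cdot H_l^{-1}s}\Big)^{1/2}+O(|\lambda|),\qquad\zeta_l=k_l+iv_lH_l^{-1}s+O(|\lambda|). \tag{6}$$
*With $R=|x-y|$, $s=(x-y)/R$ and principal branches of the roots, uniformly as $R\to\infty$,*
$$G_\lambda(x,y)=\sum_{l=1}^Ne^{i\zeta_l\cdot(x-y)}\left[\frac{v_l^{(d-3)/2}}{(2\pi R)^{(d-1)/2}(\det_{s^\perp}\operatorname{Hess}\mu(\zeta_l))^{1/2}}\,\frac{\phi_{\zeta_l}(x)\overline{\phi_{\bar\zeta_l}(y)}}{(\phi_{\zeta_l},\phi_{\bar\zeta_l})}+O\big(R^{-(d+1)/2}\big)\right].$$

*Proof.* Facts (F), (P) and (E) still hold. The proofs of Lemma 1, formula (4), the periodicity of $h$, and the properties of $b$ used neither A5 nor real coefficients. So we need only find the points $\zeta_l$ and a suitable contour.

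**The points.** Drop the index on $H_l$, and put $\lambda=-m^2$, $\zeta=k_l+m\omega$, $v=m\kappa$. The system becomes
$$m^{-2}\mu(k_l+m\omega)=-1,\qquad m^{-1}\nabla\mu(k_l+m\omega)=i\kappa s .$$
It extends analytically to $m=0$, where it reads $\frac12\omega\cdot H\omega=-1$, $H\omega=i\kappa s$. This has the solution $\kappa=(2/(s\cdot H^{-1}s))^{1/2}$, $\omega=i\kappa H^{-1}s$. The linearized equations $s\cdot\dot\omega=0$, $H\dot\omega=i\dot\kappa s$ have only the zero solution. The implicit function theorem and compactness of the sphere give (6), uniformly in $s$.

**A substitute for (1).** Multiply both $b$ and $q$ by $\theta=|v|/v=1+O(m)$. This leaves $a$ unchanged and makes $\nabla q(\zeta)=i|v|s$. Fix $\rho$ small, and then take $m$ small. For real $\xi,\gamma$ with $|\xi|,|\gamma|\le\rho$, put $p=\xi-i\gamma$. The Hessian of $q$ is close to $H$ at all these points $\zeta+p$, so
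$$\big|q(\zeta+p)-i|v|\,s\cdot p-\tfrac12p\cdot Hp\big|\le\tfrac14(\xi\cdot H\xi+\gamma\cdot H\gamma).$$
Taking real parts gives
$$\operatorname{Re}q(\zeta+\xi-i\gamma)\ge\tfrac14\xi\cdot H\xi+\Psi(\gamma),\qquad\Psi(\gamma)=|v|\,s\cdot\gamma-\tfrac34\gamma\cdot H\gamma . \tag{7}$$

Clearly $\Psi(s/R)>0$ for large $R$. For $\beta=\operatorname{Im}\zeta$, (6) gives $|v|s=H\beta+O(m^2)$ and $|\beta|\asymp m$. Hence $\Psi(\beta)=\frac14\beta\cdot H\beta+O(m^3)>0$. By concavity, $\Psi>0$ on the segment joining $\beta$ to $s/R$.

**The contour.** Choose a smooth nonnegative partition of unity $(\chi_l)$ on $\mathbb R^d/2\pi\mathbb Z^d$ with $\chi_l=1$ for $|k-k_l|\le2\rho$. For $0\le\tau\le1$, consider the torus
$$\Sigma_\tau=\Big\{k+i\tau\Big(\sum_l\chi_l(k)\operatorname{Im}\zeta_l-s/R\Big):\ k\in\mathbb R^d/2\pi\mathbb Z^d\Big\}.$$
The operator $L(\cdot)-\lambda$ is invertible on every $\Sigma_\tau$. Over the balls $|k-\operatorname{Re}\zeta_l|\le\rho$, this follows from (7) with $\gamma=(1-\tau)\operatorname{Im}\zeta_l+\tau s/R$. Elsewhere, $k$ is at distance at least $\rho/2$ from all the minima, and the imaginary part is $O(m+1/R)$. There the compactness argument of Section 2 gives invertibility and uniform bounds for the derivatives of $a$.

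Write $dk$ for the holomorphic volume form. For a holomorphic periodic function $f$, the form $f\,dk$ is closed and $(\partial_sf)\,dk$ is exact. Stokes' theorem therefore turns (4) into
$$G_\lambda(x,y)=\Big(\frac i{2\pi R}\Big)^d\int_{\Sigma_1}e^{ik\cdot(x-y)}\,\partial_s^da(k)\,dk .$$

On $\Sigma_1$ we have $|e^{ik\cdot(x-y)}|\le e\max_l|e^{i\zeta_l\cdot(x-y)}|$, and the Jacobian of the parametrization is bounded. So the part outside the balls is $O(R^{-d})\max_l|e^{i\zeta_l\cdot(x-y)}|$.

Over the $l$-th ball, $\Sigma_1$ is the flat piece $\{\zeta_l+\xi-is/R:|\xi|\le\rho\}$. By (7), Lemma 3 applies there, with $|v_l|=\theta v_l$ in place of $v$ and $B=\theta\operatorname{Hess}\mu(\zeta_l)$. The factor $\theta$ enters the main term with exponent $1+\frac{d-3}2-\frac{d-1}2=0$. Summing over $l$ completes the proof. $\blacksquare$

## References

- **[Bab]** M. Babillot, *Théorie du renouvellement pour des chaînes semi-markoviennes transientes*, Ann. Inst. H. Poincaré Probab. Statist. 24 (1988), 507–569.
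- **[Bal]** T. Ballu, *Asymptotics of Green functions for Markov-additive processes: an approach via dyadic splitting of integrals*, arXiv:2407.10685.
- **[FO]** P. Flajolet and A. Odlyzko, *Singularity analysis of generating functions*, SIAM J. Discrete Math. 3 (1990), 216–240.
- **[Fo]** G. B. Folland, *Introduction to Partial Differential Equations*, 2nd ed., Princeton University Press, 1995.
- **[Ka]** T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.
- **[Kh]** M. Kha, *Green's function asymptotics of periodic elliptic operators on abelian coverings of compact manifolds*, arXiv:1511.00276.
- **[KKR]** M. Kha, P. Kuchment and A. Raich, *Green's function asymptotics near the internal edges of spectra of periodic elliptic operators. Spectral gap interior*, J. Spectr. Theory 7 (2017), 1171–1233; arXiv:1508.06703.
- **[KR]** P. Kuchment and A. Raich, *Green's function asymptotics near the internal edges of spectra of periodic elliptic operators. Spectral edge case*, Math. Nachr. 285 (2012), 1880–1894; arXiv:1110.0225.
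- **[Ku]** P. Kuchment, *An overview of periodic elliptic operators*, Bull. Amer. Math. Soc. 53 (2016), 343–414.
- **[LS]** Y. Liu and G. Slade, *Crossover from subcritical to critical decay: random walk, self-avoiding walk, percolation*, arXiv:2605.15545.
- **[MT]** M. Murata and T. Tsuchida, *Asymptotics of Green functions and Martin boundaries for elliptic operators with periodic coefficients*, J. Differential Equations 195 (2003), 82–118.
- **[NS]** P. Ney and F. Spitzer, *The Martin boundary for random walk*, Trans. Amer. Math. Soc. 121 (1966), 116–132.
- **[RS]** M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978.
- **[Wo]** W. Woess, *Random Walks on Infinite Graphs and Groups*, Cambridge University Press, 2000.
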